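\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}

\begin{document}
\title{Parallel Algorithms for Reproducing\\ Sequential Floating-Point Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Floating-point addition is not associative, and the loop that adds $n$ numbers from left to right is commonly regarded as inherently sequential. Parallel summation algorithms therefore return a different value, such as a reordered sum or a rounded exact sum. The only previous polylogarithmic-time method we know for the loop itself takes work exponential in the length of a floating-point number.

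We show that the loop can be parallelized without changing a bit of its output. For precision $p$, any exponent range, and any IEEE rounding mode, all $n$ partial sums can be computed deterministically in $O(\log n\log\log n)$ time and $O(np\log n)$ work on a CREW PRAM. The same bounds hold for every prescribed summation tree. We also prove two limits. Sequential summation is $\NC^1$-hard with just two exponent bits, which answers a question of Li, Liu, Zhou, and Ma in the negative unless $\NC^1\subseteq\TC^0$. If the loop also multiplies the running sum by a coefficient at each step, its evaluation is P-complete.
\end{abstract}

\section{Introduction}
A binary floating-point format has a precision, $p\ge2$, and a range of exponents that can be stored in $l$ bits. Its finite numbers are those of the form
\[
M\times 2^e,\qquad |M|<2^p,\quad e_{\min}\le e\le e_{\max},
\]
for integers $M$ and $e$. This includes the subnormal numbers. IEEE 754 double precision has $p=53$ and $l=11$. We call these numbers, together with $\pm\infty$, \emph{floats}, and we write $\Lambda$ for the largest finite float.

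Floating-point addition is $x\oplus y=\fl(x+y)$, for a rounding function $\fl$. We allow rounding to nearest, with ties to even, away from zero, or toward zero, and rounding toward $0$, $+\infty$, or $-\infty$. Overflow may produce an infinity or saturate at $\pm\Lambda$.

Given floats $x_1,\ldots,x_n$, our problem is to compute their \emph{sequential sums},
\begin{equation}\label{eq:loop}
s_0=0,\qquad s_k=s_{k-1}\oplus x_k\quad(1\le k\le n).
\end{equation}
These are the values that an ordinary summation loop specifies, so a compiler or library that must preserve a program's output has to produce them. More generally, we may be given a binary \emph{summation tree}, of any depth, with $x_1,\ldots,x_n$ at its leaves, and be asked for the value of $\oplus$ at every internal node.

Accuracy is no substitute here. With ties to even, the sequential sum of $2^p,1,1,\ldots,1,-2^p$ is $0$, although the exact sum is $n-2$. The position at which step $k$ rounds depends on the exponent of $s_k$. After a cancellation, $s_k$ may consist entirely of earlier rounding errors, so even this exponent cannot be read off from the exact sums.

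Our approach is to compose the maps $s\mapsto s\oplus x_k$, since composition is associative. The difficulty is that each map has about $2^{p+l}$ arguments. We number the floats consecutively and show that, in these coordinates, each map consists of $O(p)$ periodic pieces with constant-size descriptions. Such pieces are closed under composition, and monotonicity makes their numbers add rather than multiply. Thus, a block of $k$ additions has an exact description of size $O(kp)$.

We use the concurrent-read exclusive-write (CREW) PRAM and measure time and total work~\cite{jaja}. A word has $\Theta(p+l+\log n)$ bits. Integer arithmetic, comparisons, shifts, and locating the leading bit of a word take unit time. We do not treat $p$ or $l$ as constants, but we assume $\log p=O(\log n)$ to shorten our time bounds.

\subsection{Previous Related Results}
Goodrich and Eldawy~\cite{ge} compute a faithful rounding of the \emph{exact} sum in $O(\log n)$ time and $O(n\log n)$ work, using a carry-free intermediate representation. Chiang~\cite{chiang} shows that the rounded exact sum is in $\TC^0$, the class of constant-depth, polynomial-size threshold circuits. Work on reproducible summation~\cite{collange,dn} likewise obtains parallelism by computing a value that does not depend on the order of the summands. None of these methods returns the values in~(\ref{eq:loop}).

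The closest work is that of Kapre and DeHon~\cite{kd}, who parallelize the loop optimistically. They compute an associative approximation and propagate errors iteratively until it is correct. They report good speedups on random and application data, but we know of no sublinear worst-case bound on the number of iterations. Alternatively, one can regard the loop as a finite automaton and compose its transition tables, following Ladner and Fischer~\cite{lf}. This takes $O(\log n)$ time but $\Theta(n2^{p+l})$ work, which is about $2^{64}$ operations per summand in double precision.

Li {\it et al.}~\cite{li} study~(\ref{eq:loop}) in order to analyze transformers that round after every operation. Using the monotonicity of $\oplus$, they show that it is in $\AC^0$ for each fixed format. They also show that it is in $\TC^0$ for fixed-point numbers of $O(\log n)$ bits. They ask whether their $\TC^0$ bound for transformers survives when these numbers have even a constant number of exponent bits.

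Parallelizing a loop through a family of maps that is closed under composition is an old idea~\cite{ks,fg}. It has been applied to saturated integer accumulation~\cite{sat} and, with piecewise summaries, to user-defined aggregations~\cite{rmm}. It is also folklore that floating-point addition behaves like integer addition while the exponent stays fixed. Our contribution is a family that handles all changes of exponent and stays small under composition.

\subsection{Our Results}
All of our algorithms are deterministic, and their bounds hold in the worst case.
\begin{itemize}
\item The sequential sums can be computed in $O(\log n\log\log n)$ time and $O(np\log n)$ work. They can also be computed in optimal $O(\log n)$ time with $O((np)^{1+\delta})$ work, for any fixed $\delta>0$. The same holds for dot products accumulated by fused multiply-add.
\item These bounds hold for all the nodes of an arbitrary summation tree. In particular, the problem is in $\AC^1\subseteq\NC^2$ even when $p$ and $l$ are polynomial in $n$. To our knowledge, membership in $\NC$ was not known, even for the loop.
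\item If the prefixes of the input have condition numbers at most $2^p/(80n)$ and the input is safely below overflow, the work for the loop drops to $O(n\log n)$. It drops to $O(n)$ if few partial sums are close to a power of two.
\item Sequential summation is $\NC^1$-hard, even with two exponent bits and $p=O(\log\log n)$.
\item Evaluating $s_k=(a_k\otimes s_{k-1})\oplus x_k$ is P-complete when the precision is part of the input.
\end{itemize}
In exact arithmetic, every expression can be evaluated in logarithmic parallel time~\cite{brent}. Our results show that, in floating-point arithmetic, this remains true for additions, but fails once multiplications are allowed, unless $\NC=\mathsf{P}$.

\section{Our Map Representations}
Let $\ord$ be the increasing bijection from the floats to an interval of integers with $\ord(0)=0$. It is essentially the IEEE bit pattern, read as a signed integer. For a summand $x$, define
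\[
f_x(\ord(s))=\ord(s\oplus x).
\]

We first dispose of special values. During our algorithms, we identify $+0$ with $-0$, replace NaN inputs by $0$, and let $(+\infty)\oplus(-\infty)=+\infty$. Then $\oplus$ is commutative and every $f_x$ is nondecreasing. By induction, the IEEE result of each addition is either NaN or numerically equal to the result under these conventions. Once the latter results are known, each addition has at most three possible IEEE results. Selecting the right ones is an expression evaluation over a domain of constant size, which takes $O(\log n)$ time and $O(n)$ work by tree contraction~\cite{jaja}. We do not distinguish NaN payloads.

Let $f$ be a nondecreasing integer function on an integer interval $[a,b]$. A \emph{jump} of $f$ is an $i\in(a,b]$ with $f(i)>f(i-1)$. We say that $f$ is a \emph{staircase} if one of the following holds.
\begin{itemize}
\item It is \emph{short}: it has at most two jumps.
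\item It is \emph{periodic}: there are powers of two, a \emph{period} $P\le b-a$ and a \emph{rise} $Q$, such that
\[
f(i+P)=f(i)+Q\qquad(a\le i\le b-P),
\]
and $f$ has at most two jumps in $(a,a+P]$.
\end{itemize}
We allow two jumps because rounding ties to even has period two. In the periodic case, any $P$ or fewer consecutive positions of $(a,b]$ contain at most two jumps and raise $f$ by at most $Q$. Hence, the restriction of a staircase to a subinterval is a staircase.

The \emph{record} of a staircase stores $a$, $b$, $f(a)$, the first two jumps and the values there, and, in the periodic case, $\log_2P$ and $\log_2Q$. From the record we can evaluate $f$ in $O(1)$ time, since $f(a+qP+r)=f(a+r)+qQ$.

We can also find $f^*(y)$, the least $i$ with $f(i)\ge y$, in $O(1)$ time. The only nontrivial case is that $f$ is periodic and $f(a)<y\le f(b)$. Then we write $y=f(a)+qQ+r$ with $0<r\le Q$, and add $qP$ to the first jump whose value is at least $f(a)+r$. If $y>f(b)$, we set $f^*(y)=b+1$.

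\begin{lemma}\label{lem:stair}
If $f$ is a staircase on $[a,b]$ and $g$ is a staircase on an interval containing $[f(a),f(b)]$, then $g\circ f$ is a staircase. Its record can be computed from theirs in $O(1)$ time.
\end{lemma}
\begin{proof}
Each jump $i$ of $g\circ f$ is a jump of $f$. It also requires a jump of $g$ in $(f(i-1),f(i)]$, and these intervals are disjoint. Thus, $g\circ f$ is short if $f$ or $g$ is. Otherwise, let $f$ have period $P$ and rise $Q$, and let $g$ have period $P'$ and rise $Q'$.

Case 1: $Q\ge P'$. Since both are powers of two, $P'$ divides $Q$, and
\[
g(f(i+P))=g(f(i)+Q)=g(f(i))+Q'Q/P'.
\]
The jumps in $(a,a+P]$ are jumps of $f$, so there are at most two.

Case 2: $Q<P'$. Let $t=P'/Q$, a power of two. If $tP\le b-a$, then
\[
g(f(i+tP))=g(f(i)+P')=g(f(i))+Q'.
\]
There are at most two jumps in $(a,a+tP]$, because $g$ has at most two in $(f(a),f(a)+P']$. If $tP>b-a$, then $f(b)-f(a)\le tQ=P'$, so $g\circ f$ is short.

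To complete the record, note that the first jump of $g\circ f$ after $i$ is $f^*(g^*(g(f(i))+1))$, provided this is at most $b$. We use this formula twice. A stored period or rise never exceeds the length of the domain or range, so the record occupies $O(1)$ words.
\end{proof}

A \emph{stair map} of \emph{size} $m$ is a nondecreasing integer function $f$ on an interval $[c_0,c_{m+1})$, given by \emph{cuts}
\[
c_0\le c_1\le\cdots\le c_{m+1},
\]
such that $f$ is a staircase on each nonempty \emph{piece} $[c_i,c_{i+1})$. We store the cuts and the records of the pieces. Empty pieces are allowed, which lets us know all sizes in advance. We define $f^*(y)$ as before, with $f^*(y)=c_{m+1}$ if $f$ never reaches $y$.

Next, we show that one addition is a small stair map. We use two properties of floats. First, the neighbors of a nonzero finite float $s$ are at distance at least $2^{-p}|s|$ from it. Second, call an interval $[2^j,2^{j+1}]\cap[0,\Lambda]$, or its mirror image, a \emph{band}. Floats are evenly spaced in a band. Our rounding rules depend only on the sign, the position between the neighboring floats, and their parity. Hence, each band has a power of two $V$, an integer $c$, and a nondecreasing map $\rho:\mathbb R\to\mathbb Z$ that fixes the integers, such that
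\begin{equation}\label{eq:band}
\rho(y+2)=\rho(y)+2\ \text{ for all $y$},\qquad
\ord(\fl(y))=c+\rho(y/V)\ \text{ for $y$ in the band}.
\end{equation}
In particular, a float $s$ in the band has $\ord(s)=c+s/V$.

\begin{lemma}\label{lem:add}
If $x$ is a float, or the exact product of two finite floats, then $f_x$ is a stair map of size $O(p)$. It can be constructed by merging two sorted lists of length $O(p)$, plus $O(1)$ time and $O(p)$ work.
\end{lemma}
\begin{proof}
If $x=0$, then $f_x$ is the identity, and if $x=\pm\infty$, it is short. Otherwise, let $2^E\le|x|<2^{E+1}$ and $\tau=2^{E-p-2}$. The \emph{marks} of $x$ are $\pm\Lambda$ and the numbers
\[
\pm2^j,\qquad E-p-2\le j\le E+p+3,\quad 2^j\le\Lambda.
\]
For each mark $\mu$, we cut at the least float $s$ with $s\ge\mu$, and at the least float $s$ with $s+x\ge\mu$. We also cut at $+\infty$. This makes $O(p)$ cuts, and neither $s$ nor $s+x$ crosses a mark within a piece.

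A float within $\tau$ of $x$ or $-x$ has magnitude greater than $2^{E-1}$, so its neighbors are more than $2\tau$ away. Hence, each of $[x-\tau,x+\tau]$ and $[-x-\tau,-x+\tau]$ contains at most one float.

The floats $-\infty$, $\Lambda$, and $+\infty$ form pieces by themselves. On any other piece, one of the following cases holds throughout.

Case 1: $s+x\ge\Lambda$, or $s+x<-\Lambda$. Then $f_x$ takes at most two values, so it is short.

Case 2: $|s|\le\tau$. Then $s+x$ stays in an interval containing at most one float. So $f_x$ takes at most three values and is short.

Case 3: $|s+x|\le\tau$. Then the piece is a single point.

Case 4: Case 1 does not apply, and $s$ has constant sign with $|s|\ge2^{E+p+2}$. The neighbors of $s$ are at distance at least $2^{E+2}>2|x|$. Thus, $f_x(i)=i+\sigma$, where $\sigma\in\{-1,0,1\}$ depends only on the rounding mode and the signs of $s$ and $x$. This is a staircase with $P=Q=1$, or a single point.

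Case 5: None of the above. Then $|s|\le2^{E+p+2}$ and $|s+x|<2^{E+p+3}$, so $s$ stays in one band and $s+x$ stays in one band. Let their parameters in~(\ref{eq:band}) be $(U,c')$ and $(V,c,\rho)$. On this piece,
\[
f_x(i)=c+\rho\!\left(\frac{(i-c')U+x}{V}\right).
\]
Let $P=2\max(U,V)/U$ and $Q=2\max(U,V)/V$. The right-hand side is nondecreasing on all of $\mathbb Z$. Increasing $i$ by $P$ increases the argument of $\rho$ by the even integer $Q$, and hence increases the value by $Q$. A period contains at most $\min(P,Q)=2$ jumps. So $f_x$ is a staircase on the piece.

Each cut is found by one subtraction with directed rounding, and the two families of cuts are each sorted. The reals that round to at least a given float form a half-line whose endpoint has $O(p)$ significant bits. So $f_x^*$, too, is found by one such subtraction and a test for exactness. Thus, each record takes $O(1)$ time.
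\end{proof}

Two sorted lists of total length $N$ can be merged on a CREW PRAM in $O(\log\log N)$ time and $O(N)$ work~\cite{kruskal,jaja}. They can also be merged in $O(1)$ time and $O(N^{1+\delta})$ work, for fixed $\delta>0$, by an $N^\delta$-ary search for each element. Merging gives the \emph{rank} of every element in the other list, with ties resolved in either direction.

\begin{lemma}\label{lem:compose}
Let $f$ and $g$ be stair maps of sizes $m$ and $m'$. Then $g\circ f$, on the set where it is defined, is a stair map of size $m+m'$. It can be constructed by $O(1)$ merges of lists of length $O(m+m'+1)$, plus $O(1)$ time and $O(m+m'+1)$ work.
\end{lemma}
\begin{proof}
Let $c_0,\ldots,c_{m+1}$ and $d_0,\ldots,d_{m'+1}$ be the cuts of $f$ and $g$. We can evaluate $f$ on any sorted list with one merge, since a point of the domain belongs to the piece that starts at the last cut not exceeding it. In this way, we compute the sorted list $v_i=f(c_i)$, setting $v_i=\infty$ when $c_i=c_{m+1}$.

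Next, we rank each $d_j$ among the $v_i$'s. If no $v_i$ is less than $d_j$, then $f^*(d_j)=c_0$. Otherwise, let $i$ be the last index with $v_i<d_j$. Then $[c_i,c_{i+1})$ is nonempty, and $f^*(d_j)$ lies in this piece or equals $c_{i+1}$. Its record gives $f^*(d_j)$ in $O(1)$ time.

Since $f$ is nondecreasing, a point $i$ of its domain has $f(i)\ge d_j$ if and only if $i\ge f^*(d_j)$. Hence, the domain of $g\circ f$ is $[f^*(d_0),f^*(d_{m'+1}))$. We merge $c_1,\ldots,c_m$ with $f^*(d_1),\ldots,f^*(d_{m'})$, and we move any cut that lies outside the new domain to the nearer endpoint.

Each new nonempty piece lies in one piece of $f$, and its image lies in one piece of $g$. We identify these two pieces by ranking the new cuts among the $c_i$'s and their images among the $d_j$'s. Then we restrict $f$ and apply Lemma~\ref{lem:stair}.
\end{proof}

\section{Our Fast PRAM Algorithms}\label{sec:pram}
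We begin with the loop~(\ref{eq:loop}), for which our algorithm is as follows.
\begin{enumerate}
\item For each $k$ in parallel, construct the stair map $f_{x_k}$ by Lemma~\ref{lem:add}.
\item Build a balanced binary tree over the steps $1,\ldots,n$, so that each node represents a block of consecutive steps. The size of a block's map is the sum of the sizes of its steps. Allocate storage and processors for all blocks by a prefix computation.
\item Going up the tree one level at a time, compose the maps of the two children of each node by Lemma~\ref{lem:compose}.
\item Going down the tree, compute the value that enters each block. The root receives $\ord(s_0)$. A node passes its value to its left child, and passes the image of that value under the left child's map to its right child. This evaluation takes $O(1)$ time with one processor per piece, since exactly one piece contains the argument.
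\item The leaf for step $k$ now holds $\ord(s_{k-1})$, and it outputs $s_{k-1}\oplus x_k$.
\end{enumerate}
If the maps of the steps have total size $K$, then so do the maps on each level. Thus, Steps 2--5 take
\begin{equation}\label{eq:work}
O(n+K\log n)
\end{equation}
work. They consist of $O(\log n)$ phases, each with $O(1)$ rounds of merging.

\begin{theorem}\label{thm:loop}
The sequential sums $s_1,\ldots,s_n$ can be computed on a CREW PRAM in $O(\log n\log\log n)$ time and $O(np\log n)$ work. For any fixed $\delta>0$, they can also be computed in $O(\log n)$ time and $O((np)^{1+\delta})$ work, and this time is optimal. The same upper bounds hold for the recurrence $s_k=\fl(s_{k-1}+a_kb_k)$.
\end{theorem}
\begin{proof}
Every stored map is exactly the composition of the steps in its block, so the algorithm is correct. Lemma~\ref{lem:add} gives $K=O(np)$, including when $x_k$ is an exact product $a_kb_k$. The two merging methods give the two bounds, where for the second we merge with exponent $\delta/2$ to absorb the factor $\log n$.

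For the lower bound, the sequential sum of $n$ zeros and ones is nonzero if and only if their OR is $1$. Computing the OR takes $\Omega(\log n)$ time on a CREW PRAM with any number of processors~\cite{cdr}.
\end{proof}

For a general summation tree, both operands of an addition may be unknown. We handle this by tree contraction. To \emph{rake} a leaf $u$, with parent $z$ and sibling $v$, is to delete $u$ and $z$ and put $v$ in the place of $z$. In $O(\log n)$ time and $O(n)$ work, one can compute a schedule of $O(\log n)$ rounds of rakes that reduces any binary tree to its root and two leaves. The leaves raked in one round have distinct, nonadjacent parents~\cite{adkp,jaja}.

Let $\val(v)$ be the value of node $v$ in the original tree, and identify floats with their ordinals. Each non-root node $v$ of the current tree holds a stair map $g_v$, initially the identity. We maintain the invariant that a node $z$ whose current children are $u$ and $v$ satisfies
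\[
\val(z)=g_u(\val(u))\oplus g_v(\val(v)).
\]
The algorithm is as follows.
\begin{enumerate}
\item Compute the schedule. Pad every map from Lemma~\ref{lem:add} to one common size, $O(p)$, so that all sizes depend only on the tree. Run the schedule on sizes alone to allocate storage and processors.
\item Perform the rounds. To rake $u$, with parent $z$ and sibling $v$, compute $x=g_u(\val(u))$. Construct $f_x$, using the rounding mode of $z$, and replace $g_v$ by $g_z\circ f_x\circ g_v$. Save $x$ and the old $g_v$.
\item Evaluate the root, and then undo the rounds in reverse order. When $z$ is restored, $\val(v)$ is known, and we compute $\val(z)=g_v(\val(v))\oplus x$ from the saved map.
\end{enumerate}

\begin{theorem}\label{thm:tree}
The values at all nodes of a summation tree with $n$ leaves can be computed within the bounds of Theorem~\ref{thm:loop}, even if different nodes use different rounding modes. For $p$ and $l$ polynomial in $n$, the problem is in $\AC^1$.
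\end{theorem}
\begin{proof}
Before a rake, $\val(z)=f_x(g_v(\val(v)))$, so the replacement preserves the invariant. By Lemma~\ref{lem:compose}, the size of $g_v$ is $O(p)$ times the number of deleted nodes on the original path from $v$ to its current parent. Each deleted node is counted for at most one current node. Hence, the maps used in a round have total size $O(np)$, and a round requires $O(1)$ rounds of merging.

The $O(\log n)$-time version has polynomially many processors. On data words, it needs only additions, comparisons, shifts, and leading-bit operations, all of which are in $\AC^0$. The simulation of Stockmeyer and Vishkin~\cite{sv} therefore yields unbounded fan-in circuits of polynomial size and depth $O(\log n)$.
\end{proof}

\section{Our Condition-Number Sensitive PRAM Algorithm}
The factor $p$ in our work bound pays for all the exponents that a partial sum might have. An error bound can often exclude most of them. Let
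\[
T_k=\sum_{j\le k}x_j,\qquad A_k=\sum_{j\le k}|x_j|,\qquad \epsilon=2^{1-p}.
\]
The \emph{condition number} of the $k$th prefix is $C_k=A_k/|T_k|$. In this section, we assume that $n\epsilon\le1/2$ and $A_n\le\Lambda/2$, which rules out overflow. Then any summation tree on $x_1,\ldots,x_k$ has error at most $((1+\epsilon)^{k-1}-1)A_k\le2k\epsilon A_k$~\cite{higham}. Our algorithm is as follows.
\begin{enumerate}
\item By ordinary floating-point prefix computations, find approximations $\hat T_k$ of $T_k$ and $\hat A_k$ of $A_k$. Round upward in the latter, so that $A_k\le\hat A_k\le2A_k$.
\item Let $J_0=\{0\}$, and let $J_k$ be the closed interval with center $\hat T_k$ and radius $4k\epsilon\hat A_k$.
\item Construct $f_{x_k}$ only on the floats $s\in J_{k-1}$ with $s\oplus x_k\in J_k$, which form an interval. Use only those marks of $x_k$ that lie in $J_{k-1}$ or $J_k$.
\item Run Steps 2--5 of the first algorithm of Section~\ref{sec:pram}.
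\end{enumerate}
To state the cost, let $W_k$ be the closed interval with center $T_k$ and radius $10k\epsilon A_k$. Let $\kappa_k$ be the minimum of $p$ and the number of points of $W_k$ of the form $\pm2^j$ or $\pm\Lambda$.

\begin{theorem}
Under the assumptions of this section, the sequential sums can be computed in $O(\log n\log\log n)$ time and
\[
O\Big(n+\log n\sum_{k=1}^n\kappa_k\Big)
\]
work on a CREW PRAM. The work is $O(n\log n)$ if $C_k\le1/(40k\epsilon)$ for all $k$, and it is $O(n)$ if $\sum_k\kappa_k=O(n/\log n)$.
\end{theorem}
\begin{proof}
Both $s_k$ and $\hat T_k$ are within $2k\epsilon A_k$ of $T_k$, so $s_k\in J_k\subseteq W_k$. Thus, the true partial sums stay in the domains of the restricted maps and of their compositions.

A mark $\mu$ splits the domain of step $k$ only if that domain contains floats $s<s'$ with $s<\mu\le s'$ or with $s+x_k<\mu\le s'+x_k$. In the first case, $\mu\in J_{k-1}$. In the second, $s\oplus x_k\le\mu\le s'\oplus x_k$, so $\mu\in J_k$. Here we use that $\mu$ is either a float or smaller in magnitude than the least positive float, of which both sums are multiples.

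Hence, Step 3 omits no necessary cut, and its $k$th map has size $O(\kappa_{k-1}+\kappa_k)$, where $\kappa_0=0$. The retained marks form $O(1)$ ranges of exponents, so they can be listed within this much work, plus a constant. The bound now follows from~(\ref{eq:work}).

Finally, if $C_k\le1/(40k\epsilon)$, then $W_k$ lies between $3T_k/4$ and $5T_k/4$, and so $\kappa_k\le2$.
\end{proof}

\section{Hardness Results}
In this section, rounding is to nearest. Our proofs do not depend on the tie-breaking rule.

\subsection{Sequential Summation}
We show that the loop can evaluate Boolean formulas. The idea of keeping the pending true and false outcomes on opposite sides of an active state is familiar from planar branching programs (see~\cite{blms}). We realize it with the two spacings of floats on either side of a power of two.

\begin{theorem}\label{thm:nc1}
Let $\phi$ be a formula of depth $d$ with binary $\wedge$ and $\vee$ gates and literals at its $N$ leaves. Consider the format with $e_{\min}=-2$, $e_{\max}=1$, and any $p\ge\log_2(d+1)+c$, for an absolute constant $c$. There is a sequence of $O(N)$ floats, each a constant or determined by one variable, whose sequential sum is $2$ if $\phi$ is true and $-2$ otherwise.

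Hence, sequential summation is $\NC^1$-hard under projections, even with two exponent bits and $p=O(\log\log n)$. It has no $\TC^0$ circuits unless $\NC^1\subseteq\TC^0$.
\end{theorem}
\begin{proof}
Let $B=2^p$. The floats just below $B$ are the integers, and those from $B$ upward are the even integers. We encode a small integer $y$ by the running sum $B+2y$. Adding an even integer shifts $y$ exactly. We write $[\cdot]$ for the indicator of a condition.

Adding $3/4$ to a nearby float below $B$ increases it by $1$, while a float at least $B$ is unchanged. Adding $5/4$ increases the former by $1$ and the latter by $2$. Thus, the summands $(3/4,3/4)$ perform $y\mapsto y+[y<0]$, and the summands $(5/4,5/4,-2)$ perform $y\mapsto y+[y\ge0]$. By shifting before and after, we can perform
\[
y\mapsto y+[y<\theta],\qquad y\mapsto y+[y\ge\theta],\qquad y\mapsto y-[y\ge\theta],
\]
for any small integer $\theta$, each with $O(1)$ summands. The third map is the first followed by a shift.

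For each subformula $\psi$, we build a sequence $G_\psi$ with the following effect. It sends $y>0$ to $y+1$ and $y<0$ to $y-1$. It sends $0$ to $1$ if $\psi$ is true and to $-1$ if $\psi$ is false.

For a literal, let $\theta=0$ if it is true and $\theta=1$ otherwise. Apply $y\mapsto y+[y\ge\theta]$ twice, and then subtract $1$. Only the shifts by $\pm\theta$ depend on the variable.

For $\psi=\alpha\wedge\beta$, apply $G_\alpha$, then $y\mapsto y-[y\ge1]$, then $G_\beta$, and then $y\mapsto y+[y<-1]$. The four possible trajectories are
\[
\begin{array}{ll}
y>0: & y\to y+1\to y\to y+1\to y+1,\\
y<0: & y\to y-1\to y-1\to y-2\to y-1,\\
y=0,\ \alpha\text{ true}: & 0\to1\to0\to\pm1\to\pm1,\\
y=0,\ \alpha\text{ false}: & 0\to-1\to-1\to-2\to-1,
\end{array}
\]
where the sign in the third line is determined by $\beta$. For $\psi=\alpha\vee\beta$, use the mirror image: $G_\alpha$, then $y\mapsto y+[y<0]$, then $G_\beta$, and then $y\mapsto y-[y\ge2]$.

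The whole sequence is $B$, followed by $G_\phi$, followed by $-B$. Each level of nesting increases $|y|$ by at most one, so $|y|\le d+O(1)$ throughout. For a large enough $c$, the running sum therefore stays in the two bands adjacent to $B$ until the last step, which is exact. Finally, every function in $\NC^1$ has formulas of logarithmic depth.
\end{proof}

The format of Li {\it et al.}~\cite{li} with two exponent bits is the one above, scaled by a power of two, and their inner products are sequential sums. Their transformers, with polynomial embedding size and $O(\log n)$-bit significands, can also assemble the summands of Theorem~\ref{thm:nc1}. Using one-hot position embeddings, a feed-forward layer copies the $i$th input bit into a coordinate reserved for position $i$. Uniform attention then brings a fixed positive multiple of every bit to the last position, with at most one nonzero term per coordinate. Further feed-forward layers threshold these values to $0$ or $1$, write each summand into its own coordinate, and add those coordinates in a single unit.

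Thus, these transformers compute every function in $\NC^1$. The $\TC^0$ bound asked about in~\cite{li} therefore fails unless $\NC^1\subseteq\TC^0$, where both classes are nonuniform, as their model is.

\subsection{Linear Recurrences}
In exact arithmetic, the recurrence $s_k=a_ks_{k-1}+x_k$ is a standard application of parallel prefix~\cite{ks}. With rounding and $a_k>0$, its steps are still monotone. But their periods need no longer divide one another, so the argument of Lemma~\ref{lem:stair} breaks down. We show that this obstacle is real. As in Karloff and Ruzzo's proof for the iterated mod problem~\cite{kr}, we store gate values in the digits of a single number.

\begin{theorem}
Given $p$ in unary and floats $s_0,a_1,x_1,\ldots,a_n,x_n$, with every $a_k>0$, let
\[
s_k=\fl\big(\fl(a_ks_{k-1})+x_k\big).
\]
Deciding whether $s_n$ is an odd integer is P-complete under logspace reductions, even for $l=O(\log p)$. The same is true if the inner rounding is omitted.
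\end{theorem}
\begin{proof}
The problem is in P by direct evaluation. We reduce from the NAND circuit value problem, which is P-complete~\cite{ghr}. Let the gate values be $v_1=1,v_2,\ldots,v_m$, where each gate after the first is the NAND of two earlier gates, not necessarily distinct. Let
\[
R=64,\qquad p=6m+12,\qquad t_k=\sum_{r\le k}v_rR^{k-r}.
\]
We start with $s_0=t_1=1$ and pass from $t_k$ to $t_{k+1}=Rt_k+v_{k+1}$ in six steps. This suffices, since $t_m$ is odd if and only if $v_m=1$.

Suppose gate $k+1$ reads gates $i$ and $j$, and let $\gamma=(R^{i-k}+R^{j-k})/4\le1/2$. In the product $t_kR^{i-k}/4$, the digits before $v_i$ contribute an integer, and the digits after it contribute at most $1/(4\cdot63)$. The same holds for $j$. Hence, $\gamma t_k$ is an integer plus
\[
\varphi=\frac{v_i+v_j}{4}+\eta,\qquad 0\le\eta\le\frac1{126}.
\]
So $y=(R+\gamma)t_k-\varphi$ is an integer, and
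\begin{equation}\label{eq:first}
\big|(R+\gamma)t_k-\tfrac14-y\big|<0.4.
\end{equation}

Now let $\lambda=R/(R+\gamma)\in[128/129,1]$, so that $\lambda y=Rt_k-\lambda\varphi$. If $v_i+v_j\le1$, then $7/8-\lambda\varphi\in[0.61,0.88]$. If $v_i+v_j=2$, then $7/8-\lambda\varphi\in[0.36,0.38]$. In both cases,
\begin{equation}\label{eq:second}
\big|\lambda y+\tfrac78-t_{k+1}\big|<0.4.
\end{equation}

Let $H=3\cdot2^{p-2}$. The floats between $2^{p-1}$ and $2^p$ are the integers in that range. Adding $H$ and then $-H$ therefore rounds any float of magnitude at most $2^{p-2}$ to the nearest integer. The six pairs $(a,x)$ for this gate are
\[
\big(\fl(R+\gamma),-\tfrac14\big),\quad(1,H),\quad(1,-H),\quad
\big(\fl(\lambda),\tfrac78\big),\quad(1,H),\quad(1,-H).
\]
In the first and fourth steps, all quantities have magnitude below $2^{6m+1}$. So the roundings of the coefficient, the product, and the sum cause a total error below $2^{-9}$. By~(\ref{eq:first}), the third step yields exactly $y$, and by~(\ref{eq:second}), the sixth yields exactly $t_{k+1}$.

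The coefficients depend only on $i$, $j$, $k$, and $m$. They can be computed in logarithmic space, since integer division can~\cite{hab}. All exponents are $O(p)$ in magnitude.
\end{proof}

\section{Conclusion}
The non-associativity of floating-point addition does not force a sum to be evaluated sequentially. Any prescribed order of additions can be reproduced exactly in nearly logarithmic time, with an $O(p\log n)$ factor of extra work. The reason is that a block of rounded additions has a short description as a monotone, piecewise periodic map. Unlike the rounded exact sum, the sequential sum is $\NC^1$-hard, and with multiplications the loop becomes P-complete.

Our bounds are asymptotic, and we have not implemented the algorithms. We leave open whether the factor $p$ can be removed from the worst-case work, and where exactly sequential summation lies between $\NC^1$ and $\AC^1$.

\end{document}
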